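\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\models}{\vDash}
\newcommand{\monster}{\mathfrak U}
\newcommand{\proves}{\vdash}
\newcommand{\restr}{\upharpoonright}
\newcommand{\doms}{\mathrel{\ge_{\mathrm D}}}
\newcommand{\domeq}{\mathrel{\sim_{\mathrm D}}}
\newcommand{\equidom}{\mathrel{\equiv_{\mathrm D}}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\aut}{Aut}
\DeclarePairedDelimiter{\set}{\{}{\}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem*{unnmdthm}{Theorem}
\newtheorem{pr}[defin]{Proposition}
\newtheorem{co}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{rem}[defin]{Remark}
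\newtheorem{fact}[defin]{Fact}

\title{Products and Domination of Invariant Types:\\ A Simpler Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mennuni showed that the product of invariant types need not be well-defined modulo domination-equivalence, or modulo equidominance, even in a ternary, $\omega$-categorical, supersimple theory of SU-rank $2$ with degenerate algebraic closure. We give a simpler, elementary proof, in which the failure is witnessed by three $1$-types.
\end{abstract}

The global invariant types of a first-order theory form a semigroup under the \emph{tensor product} $\otimes$. They are also preordered by \emph{domination}, which holds when one type can be recovered from another with the help of a type over a small set. Mutual domination is called \emph{domination-equivalence}, or \emph{equidominance} if a single small type serves in both directions.

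Haskell, Hrushovski and Macpherson~\cite{hhm} studied the quotient by equidominance in algebraically closed valued fields, and stated that $\otimes$ descends to it in every theory. Mennuni~\cite{men} proved that $\otimes$ descends to both quotients in stable theories and in binary ones, but refuted the general statement as follows; see also~\cite{thesis}.

\begin{unnmdthm}[{\cite[Theorem~2.1]{men}}]
Domination-equivalence and equidominance both fail to be congruences for $\otimes$ in some theory which is ternary, $\omega$-categorical and supersimple of SU-rank $2$, and has degenerate algebraic closure.
\end{unnmdthm}

The only earlier proof known to us is Mennuni's. It uses an equivalence relation, a random graph on its classes, and a symmetric ternary relation, generic on those triples which meet three classes and span exactly two edges. The theory is axiomatised by a back-and-forth argument, supersimplicity is obtained from the Kim--Pillay Theorem~\cite{kimpillay}, and the two relevant products are computed and compared by means of the genericity axioms.

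We keep the three layers of this construction, but simplify the theory and its analysis. First, the graph $G$ on the classes becomes an arbitrary binary relation, and the ternary relation $R$ is subject only to
\[
R(x,y,z)\to G(x,y)\land G(x,z).
\]
Amalgams are then unions, and no axiomatisation of the limit is needed. Second, supersimplicity and the bound on the rank are read off the definition of forking by tossing coins. This removes the Kim--Pillay Theorem, and with it the verification of the independence theorem and of the other axioms of independence. Third, we refute domination by adding one triple to $R$ in a realisation, without computing either product. The only result we quote in the proof is Fra\"iss\'e's theorem.

Section~\ref{sec:def} fixes the terminology. Section~\ref{sec:cex} proves the theorem in a slightly stronger form, Theorem~\ref{thm:main}.

\paragraph{Credits}
The underlying mechanism is due to Mennuni~\cite[Subsection~2.1]{men}: a class with no edges to the monster model carries no information beyond a small type, until one multiplies by a point adjacent to everything. A pair of $1$-types similar to our $q_0,q_1$ is used for another purpose in~\cite[Example~3.3]{trees}. That forking formulas are null for invariant measures is well known, see~\cite[Fact~1.2]{measures}, and so is the construction of such measures on random structures, see e.g.~\cite[Subsection~5.2]{bjm}.

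\section{Definitions}\label{sec:def}

\subsection{Invariant Types and Domination}
We work in a monster model $\monster$ of a complete theory. A set $A\subseteq\monster$ is \emph{small} iff $\monster$ is $|A|^+$-saturated and $|A|^+$-strongly homogeneous; the letters $A,B,C$ denote small sets. Tuples are finite, and are sometimes identified with their sets of coordinates. A \emph{global type} is a complete type over $\monster$, and its realisations live in elementary extensions of $\monster$.

\begin{defin}
A global type $p(x)$ is \emph{$A$-invariant} iff $\aut(\monster/A)$ fixes it, and \emph{invariant} iff this holds for some small $A$. For $A$-invariant $p(x)$ and global $q(y)$, the global type $p(x)\otimes q(y)$ contains $\phi(x,y,d)$ iff $\phi(x,e,d)\in p$ for some, equivalently every, $e\in\monster$ realising $q\restr Ad$.
\end{defin}

\begin{defin}
Let $p(x),q(y)$ be global types. We write $p\doms q$, and say that $p$ \emph{dominates} $q$, iff $p\cup r\proves q$ for some complete type $r(x,y)$ over a small set $A$ which extends $(p\restr A)\cup(q\restr A)$. \emph{Domination-equivalence} $p\domeq q$ means that $p\doms q$ and $q\doms p$. \emph{Equidominance} $p\equidom q$ means that one and the same $r$ witnesses both.
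\end{defin}

For $r$ as above, $p\cup r$ is consistent, since $\exists y\;\rho(x,y)$ belongs to $p\restr A$ for every $\rho\in r$.

\subsection{Forking and Fra\"iss\'e Limits}
A formula $\phi(x,d)$ \emph{divides} over $C$ iff there are $k<\omega$ and tuples $d^i\equiv_C d$, for $i<\omega$, such that any $k$ of the $\phi(x,d^i)$ are jointly inconsistent. It \emph{forks} over $C$ iff it implies a finite disjunction of formulas dividing over $C$, and a complete type forks iff one of its formulas does. A theory is \emph{supersimple} iff for all $a$ and $B$ there is a finite $C\subseteq B$ over which $\tp(a/B)$ does not fork. It has \emph{SU-rank} $n<\omega$ iff the longest chains of successive forking extensions of $1$-types have $n$ steps.

A theory is \emph{ternary} iff each formula is equivalent to a Boolean combination of formulas in at most three free variables each. It has \emph{degenerate algebraic closure} iff $\acl C=C$ for all $C$.

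\begin{fact}[{Fra\"iss\'e; see~\cite[Theorems~7.1.2 and~7.4.1]{hodges}}]\label{fact:fraisse}
Let $K$ be a class of finite structures in a finite relational language. Suppose that $K$ has arbitrarily large members, is closed under isomorphisms and substructures, and has amalgamation, including over the empty set. Then $K$ is the class of finite structures embeddable in a countable homogeneous structure, its \emph{limit}, whose theory is $\omega$-categorical and eliminates quantifiers.
\end{fact}

\section{The Counterexample}\label{sec:cex}

\begin{thm}\label{thm:main}
There is a ternary, $\omega$-categorical theory $T$, supersimple of SU-rank $2$ and with degenerate algebraic closure, which has $\emptyset$-invariant global $1$-types $p,q_0,q_1$ such that $q_0\equidom q_1$, but neither of $p\otimes q_0$ and $p\otimes q_1$ dominates the other.
\end{thm}

Since $\equidom$ implies $\domeq$, which implies $\doms$, it follows that neither $\equidom$ nor $\domeq$ is a congruence for $\otimes$ in $T$.

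\subsection{The Theory}

\begin{defin}
Let $L$ consist of binary relation symbols $E,G$ and a ternary one $R$. Call an $L$-structure \emph{legal} iff
\begin{enumerate}
\item $E$ is an equivalence relation, and $G(x,y)$ depends only on the $E$-classes of $x$ and $y$;
\item $R(x,y,z)\to G(x,y)\land G(x,z)$ holds.
\end{enumerate}
A triple $(a,b,c)$, possibly with repetitions, is \emph{admissible} iff $G(a,b)\land G(a,c)$. We write $[a]$ for the class of a point $a$, and $[X]$ for the set of classes meeting a set or tuple $X$.
\end{defin}

So a legal structure is given by three free choices: a partition, a set $G$ of ordered pairs of classes (loops are allowed), and a set $R$ of admissible triples.

Let $N_0,N_1$ be legal structures, finite or not, whose intersection $C$ is a substructure of both. Partition $N_0\cup N_1$ by merging, for each $c\in C$, the class of $c$ in $N_0$ with its class in $N_1$, so that $[N_0]\cap[N_1]=[C]$. Let $G$ be the union of the two sets of pairs of classes, and $R$ the union of the two sets of triples. The result is legal, and it has $N_0$ and $N_1$ as substructures because they agree on $C$ and on $[C]$. We call it their \emph{amalgam} over $C$.

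Hence Fact~\ref{fact:fraisse} applies to the finite legal structures. Let $T$ be the theory of their limit, and $\monster\models T$. Models of $T$ are legal, as legality is expressed by universal axioms.

\begin{pr}\label{pr:basic}\leavevmode
\begin{enumerate}
\item $T$ is $\omega$-categorical, eliminates quantifiers, and is ternary.
\item Every legal extension of $\monster$ embeds over $\monster$ in an elementary extension.
\item Algebraic closure is degenerate, and every $1$-type over $\emptyset$ is realised in infinitely many classes.
\end{enumerate}
\end{pr}
\begin{proof}
Point~1 follows from Fact~\ref{fact:fraisse} and the arities in $L$. For point~2, all finite substructures of a legal $N\supseteq\monster$ embed in the limit. By compactness $N$ embeds in a model of $T$, and the latter extends $\monster$ elementarily by quantifier elimination.

For point~3, let $a\in\monster\setminus C$ be a point, and amalgamate $\monster$ over $C$ with a fresh copy of $Ca$. By points~1 and~2, $\tp(a/C)$ is realised outside $\monster$, so it is not algebraic. If $C=\emptyset$, this realisation lies in a class disjoint from $\monster$, so the realisations cannot be confined to finitely many classes.
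\end{proof}

By points~1 and~2, \emph{every tuple in a legal extension of $\monster$ has a global type, determined by the atomic formulas over $\monster$ which it satisfies}. We use this freely from now on.

\subsection{Supersimplicity}

\begin{lemma}\label{lemma:coins}
Let $C\subseteq B$, and let $a\in\monster$ be a tuple with $a\cap B\subseteq C$ and $[a]\cap[B]\subseteq[C]$. Then $\tp(a/B)$ does not fork over $C$.
\end{lemma}
\begin{proof}
We build a random legal extension $\monster\cup a^*$ of $\monster$. To obtain $a^*$ from $a$, replace the points outside $C$ by new points and the classes outside $[C]$ by new classes. Thus a new point $a_i^*$ is placed in the old class $[a_i]$ if $[a_i]\in[C]$, and in the new copy of $[a_i]$ otherwise. Toss independent fair coins, one for each ordered pair of classes involving a new class, and one for each triple involving a new point. Put such a pair in $G$ iff its coin shows heads, and such a triple in $R$ iff its coin shows heads and it is admissible.

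Every outcome is a legal extension of $\monster$. For $\phi(x)\in L(\monster)$, let $\mu(\phi)$ be the probability that $\phi$ belongs to the global type of $a^*$. By quantifier elimination, this event involves finitely many coins.

\emph{Formulas in $\tp(a/B)$ have positive probability.} Let $\phi(x,b)$ be such a formula. By the hypotheses on $a$, the correspondence $ab\mapsto a^*b$ is a bijection respecting $E$ in both directions. It is an isomorphism whenever the finitely many coins attached to $a^*b$ reproduce the values of $G$ and $R$ on $ab$. So $\mu(\phi(x,b))>0$.

\emph{Formulas forking over $C$ have probability zero.} An element of $\aut(\monster/C)$, extended by the identity on the new points, preserves the partition and just permutes the coins. So $\mu(\psi(x,d))$ depends only on $\psi$ and $\tp(d/C)$. If $k$ and $(d^i)_{i<\omega}$ witness that $\psi(x,d)$ divides over $C$, then in each outcome fewer than $k$ of the $\psi(x,d^i)$ hold. Therefore, for every $n$,
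\[
n\cdot\mu(\psi(x,d))=\sum_{i<n}\mu(\psi(x,d^i))<k.
\]
Hence dividing formulas have probability zero, and so does any formula implying a finite disjunction of them.
\end{proof}

\begin{co}\label{co:rank}
The theory $T$ is supersimple and has SU-rank $2$.
\end{co}
\begin{proof}
Given $a$ and $B$, apply Lemma~\ref{lemma:coins} to the finite set $C$ consisting of $a\cap B$ and one point of $B$ from each class in $[a]\cap[B]$. This proves supersimplicity.

If $a$ is a single point, then by the same lemma a forking extension of its type must add to the parameters either $a$ itself, or a first point of $[a]$. Each can happen only once, so the rank is at most $2$. Conversely, let $a\ne b$ lie in the same class. By point~3 of Proposition~\ref{pr:basic}, $E(x,b)$ divides over $\emptyset$ and $x=a$ divides over $b$. So both steps of $\tp(a/\emptyset)\subseteq\tp(a/b)\subseteq\tp(a/ab)$ fork.
\end{proof}

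\subsection{Failure of Well-Definedness}

\begin{defin}
We define three global $1$-types by describing two legal extensions of $\monster$.
\begin{enumerate}
\item Add a new class $\set{e}$, with $G(e,d)$ for every $d\in\monster$ and no other new instance of $G$ or $R$. Let $p$ be the type of $e$.
\item Add a new class $\set{e_0,e_1}$, with a $G$-loop on this class, with $R(e_1,e_1,e_1)$, and with no other new instance of $G$ or $R$. Let $q_i$ be the type of $e_i$.
\end{enumerate}
\end{defin}

These types are nonrealised, and the formulas $G(x,x)$ and $R(x,x,x)$ tell them apart. They are $\emptyset$-invariant, because $\aut(\monster)$ preserves their descriptions.

\begin{pr}\label{pr:equi}
The types $q_0$ and $q_1$ are equidominant.
\end{pr}
\begin{proof}
Call a point $c$ \emph{detached} iff neither $E$ nor $G$ holds between $c$ and a point of $\monster$, in either order. This depends only on $[c]$. For detached $c$, no triple from $\monster c$ involving both $c$ and a point of $\monster$ is admissible, since it would contain a $G$-edge between $c$ and $\monster$. So $R$ fails on all such triples, and the global type of a detached point is determined by its type over $\emptyset$.

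Let $r(y,z)\coloneqq\tp(e_0,e_1/\emptyset)$. It contains $E(y,z)$, so if one coordinate of a realisation of $r$ is detached, then both are, and they realise $q_0$ and $q_1$ respectively. As realisations of $q_0$ and $q_1$ are detached, $q_0(y)\cup r\proves q_1(z)$ and $q_1(z)\cup r\proves q_0(y)$.
\end{proof}

\begin{pr}\label{pr:nodom}
If $\set{i,j}=\set{0,1}$, then $p(x)\otimes q_i(y)$ does not dominate $p(w)\otimes q_j(z)$.
\end{pr}
\begin{proof}
Suppose that $r(x,y,w,z)$, over the small set $A$, witnesses domination, and pick $d\in\monster\setminus A$. By the definitions of $p$ and $\otimes$,
\begin{equation}\label{eq:key}
p(w)\otimes q_j(z)\proves G(w,z)\land G(w,d)\land\neg R(w,z,d).
\end{equation}
Let $(a,b,a',c)$ realise $(p\otimes q_i)\cup r$ in some $N\succ\monster$, so that $(a',c)\models p\otimes q_j$. By~\eqref{eq:key} the triple $(a',c,d)$ is admissible. Add it to $R$, and call the resulting legal structure $N'$.

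We have $c\notin\monster ab$, because $q_j$ is nonrealised and differs from $p$ and $q_i$. We have $d\notin Aaba'c$, because $a,b,a',c$ lie outside $\monster$. So $N$ and $N'$ induce the same structure on $\monster ab$, and the same structure on $Aaba'c$. Hence $N'$ is a legal extension of $\monster$ in which $(a,b,a',c)$ still realises $(p\otimes q_i)\cup r$. But $R(a',c,d)$ holds in $N'$, so by~\eqref{eq:key} the pair $(a',c)$ no longer realises $p\otimes q_j$. This contradicts the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The properties of $T$ are given by Proposition~\ref{pr:basic} and Corollary~\ref{co:rank}, and those of $p,q_0,q_1$ by Propositions~\ref{pr:equi} and~\ref{pr:nodom}.
\end{proof}

\begin{rem}
In~\cite[Proposition~2.5]{men} the type $q_1$ has two variables, and $p\otimes q_1$ does dominate $p\otimes q_0$. Theorem~\ref{thm:main} shows that domination can be lost in both directions at once, already for $1$-types. The arity cannot be lowered, since both relations are congruences in binary theories~\cite[Subsection~1.2]{men}.
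\end{rem}

\end{document}
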